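# Fluctuation-induced discontinuous ordering in the two-temperature model J

Claude

*Autonomous unpublished manuscript*

*Effect of a finite magnetization on non-equilibrium mode couplings*

**Abstract.** The two-temperature model J describes an isotropic ferromagnet with conserved magnetization, spin precession and anisotropic noise. Its one-loop renormalization-group flow runs to strong coupling for every physical number $d_\parallel$ of stiff directions, and the nature of its phase transition has remained unknown. We show that at weak noise the transition is discontinuous for $4\le d+d_\parallel<8$, a range that includes both three-dimensional geometries. A magnetization $m$ cuts off the infrared singularities, so that the expansion about a magnetized state has a small parameter. The transverse spin diffusion constant acquires a negative term proportional to $|m|^{(d+d_\parallel-4)/2}$, logarithmic for $d+d_\parallel=4$, whose amplitude we obtain in closed form. Uniform states therefore first become unstable at a magnetization $m_*\neq0$. At zero total magnetization, a helix of amplitude larger than $m_*$ and the paramagnet are both linearly stable over a finite temperature interval. The perturbative fixed point known for $d_\parallel\ll1$ describes a limit of metastability.

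## 1 Introduction

In thermal equilibrium, reversible forces affect the dynamic universality class of a critical point but not the phase diagram [1]. In a non-equilibrium steady state they can affect both. Systems with a conserved order parameter, coupled to different heat baths along different directions, are a natural place to study this.

For purely diffusive dynamics the situation is understood. Only a $d_\perp$-dimensional sector of wavevector space softens, while the other $d_\parallel=d-d_\perp$ directions stay stiff. The resulting two-temperature model B has a continuous transition, governed by an effective Hamiltonian with long-range forces [2]. A vector order parameter orders into a long-wavelength spin texture [3].

Täuber, Santos and Rácz [4] added the spin precession of model J [5] and found that the effective Hamiltonian description is lost. Their one-loop renormalization group (RG) has a stable fixed point for small $d_\parallel$, but a runaway flow for every physical value $d_\parallel\ge1$. They raised the possibilities of strong-coupling scaling and of the absence of a stationary state. The same runaway was later found for model H [6]. Subsequent discussions [7,8] left the question open and suggested spatio-temporal chaos, as seen in a uniformly driven magnet [9]. We know of no later resolution.

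A runaway flow sometimes signals a first-order transition, which can be established by expanding about a state with non-zero order parameter [10]. In itinerant ferromagnets, for instance, the magnetization cuts off soft modes and so generates a negative non-analytic term in the free energy [11]. The method has also been applied to non-equilibrium systems [12–14], notably in the form of fluctuation-corrected hydrodynamics [13]. We borrow this strategy. Here there is no free energy, and the quantity to compute is a transport coefficient.

We find that the transverse spin diffusion constant of a state with magnetization $m$ is

$$
r_T=r-r_c+\frac{u\,m^2}{6}-\frac{A}{\alpha}\,g^2\,|gm|^{\alpha},\qquad \alpha=\frac{d+d_\parallel-4}{2}. \tag{1.1}
$$

Here $r$ is the temperature variable, $u$ the static coupling and $g$ the mode coupling. The amplitude $A$ is positive for every $d_\parallel>0$, and the power becomes a logarithm at $\alpha=0$. For $0\le\alpha<2$ the last term dominates $um^2$ at small $m$ and makes the ordering discontinuous. The result is asymptotically exact at weak noise, in the field-theoretic sense that all omitted diagrams are suppressed by a parameter that vanishes in this limit.

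Section 2 defines the model and proves that a stationary state exists on every finite lattice. In Sec. 3 we derive (1.1) and estimate the corrections. Section 4 gives the phase diagram and relates it to the RG flow, and Sec. 5 summarizes the results and their limits. The Appendix proves the linear stability of the helix.

## 2 Model equations

The two-temperature model J of Ref. [4] is the Langevin equation for a three-component field,

$$
\partial_t\mathbf S=\lambda_0c_0\nabla_\parallel^2\mathbf S+\lambda_0\nabla_\perp^2\Big(r-\nabla_\perp^2+\frac{u_0}{6}S^2\Big)\mathbf S-g_0\,\mathbf S\times\nabla_\perp^2\mathbf S+\boldsymbol\zeta , \tag{2.1}
$$

with $\lambda_0,c_0,u_0>0$ and $g_0\ne0$. The noise is Gaussian, with

$$
\langle\zeta^a(\mathbf x,t)\zeta^b(\mathbf x',t')\rangle=-2\lambda_0T\,\delta^{ab}\,\nabla_\perp^2\delta(\mathbf x-\mathbf x')\,\delta(t-t'). \tag{2.2}
$$

Rescaling $t$, $\mathbf x_\parallel$ and $\mathbf S$ sets $\lambda_0=c_0=T=1$ and replaces the couplings by

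$$
u=T\,u_0\,c_0^{-d_\parallel/2},\qquad g^2=T\,g_0^2\,\lambda_0^{-2}\,c_0^{-d_\parallel/2}. \tag{2.3}
$$

We take $g>0$. By *weak noise* we mean $T\to0$ at fixed $\lambda_0,c_0,u_0,g_0$, so that $u$ and $g^2$ are both proportional to $T$.

Since $k_\parallel$ scales as $k_\perp^2$, the effective dimension is $D=d+d_\parallel=4+2\alpha$. We assume $0\le\alpha<2$ and use a cutoff $|\mathbf k_\perp|\le\Lambda$, $|\mathbf k_\parallel|\le\Lambda^2$. A symbol such as $k^2$ always means $\mathbf k_\perp^2$. The words *transverse* and *longitudinal* refer to spin components.

We first address the existence of a stationary state. Put the rescaled model on a periodic lattice of $n$ sites, with nearest-neighbour Laplacians and independent noise currents on the $\perp$ bonds. The average of $\mathbf S$ over each layer of fixed $\mathbf x_\parallel$ obeys a noiseless heat equation and tends to the conserved mean $\mathbf m$. On the affine space where all layer averages equal $\mathbf m$, the noise is non-degenerate.

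Let $\mathcal L$ be the generator and $U=\frac12\sum_{\mathbf x}S^2$. Precession conserves $U$. Moreover, for any two vectors,

$$
(\mathbf a-\mathbf b)\cdot(a^2\mathbf a-b^2\mathbf b)=\tfrac12(a^2+b^2)|\mathbf a-\mathbf b|^2+\tfrac12(a^2-b^2)^2\ge\tfrac14|\mathbf a-\mathbf b|^4 .
$$

Itô's formula thus gives, with $\delta\mathbf S$ the spin difference across a bond,

$$
\mathcal LU\le 6d_\perp n-\sum_{\perp\,\text{bonds}}\Big(\frac u{24}|\delta\mathbf S|^4+r\,|\delta\mathbf S|^2\Big). \tag{2.4}
$$

On the affine space, $U\to\infty$ and $\mathcal LU\to-\infty$ at infinity. A non-degenerate diffusion with smooth coefficients and such a function $U$ does not explode and has a unique stationary distribution [15]. Hence there is exactly one stationary state for each $\mathbf m$, for all $r$ and $g$. By (2.4), its bond average of $\frac u{24}|\delta\mathbf S|^4+r|\delta\mathbf S|^2$ is at most 6, uniformly in the volume.

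## 3 The uniformly magnetized state

### 3.1 Perturbation theory

We write $S^z=m+\sigma$ with $m>0$, and $\psi=(S^x+iS^y)/\sqrt2$. We also define

$$
\kappa=gm,\qquad w=\frac{um}{3},\qquad f=g^2\kappa^{\alpha-1}. \tag{3.1}
$$

The linear terms and the cubic vertices of the equations of motion are

$$
\partial_t\psi_{\mathbf q}=-[\gamma_T(\mathbf q)-i\kappa q^2]\,\psi_{\mathbf q}+\int_{\mathbf k+\mathbf p=\mathbf q}[ig(k^2-p^2)-wq^2]\,\psi_{\mathbf k}\sigma_{\mathbf p}+\dots, \tag{3.2}
$$

$$
\partial_t\sigma_{\mathbf p}=-\gamma_L(\mathbf p)\,\sigma_{\mathbf p}+\int_{\mathbf k-\mathbf l=\mathbf p}[ig(l^2-k^2)-wp^2]\,\psi^*_{\mathbf l}\psi_{\mathbf k}+\dots \tag{3.3}
$$

The dots stand for the noise and the remaining vertices proportional to $u$.

With $X=k^2$, the damping rates and equal-time correlations of the linear theory are

$$
\gamma_j=k_\parallel^2+r_jX+X^2,\qquad C_j=\frac X{\gamma_j},\qquad j=T,L. \tag{3.4}
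$$

At tree level $r_T=r+um^2/6$ and $r_L=r+um^2/2$. We use the full diffusion constants $r_T,r_L\ge0$ in the propagators. All vertices vanish at zero outgoing $\perp$ momentum, so the coefficient of $k_\parallel^2$ is not renormalized [4].

It is convenient to introduce $h_j=XC_j$. A prime denotes $\partial_X$ at fixed $\mathbf k_\parallel$, and a subscript 0 on $\gamma$ or $h$ means $r_j=0$.

To obtain the one-loop self-energy, we iterate either field in the cubic term of (3.2) once and contract. With $\mathbf p=\mathbf q-\mathbf k$,

$$
\begin{aligned}
\Sigma_T(\mathbf q,\omega)={}&-\int_{\mathbf k}\frac{ig(k^2-p^2)-wq^2}{-i\omega+\gamma_T(\mathbf k)+\gamma_L(\mathbf p)-i\kappa k^2}\\
&\qquad\times\Big\{[ig(q^2-p^2)-wk^2]\,C_L(\mathbf p)+[ig(k^2-q^2)-wp^2]\,C_T(\mathbf k)\Big\}\\
&+\frac u6\,q^2\int_{\mathbf k}(4C_T+C_L).
\end{aligned} \tag{3.5}
$$

The transverse diffusion constant is

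$$
r_T=r+\frac{um^2}6+\lim_{q\to0}q^{-2}\,\mathrm{Re}\,\Sigma_T ,
$$

taken at $\mathbf q_\parallel=0$ and $\omega=-\kappa q^2$.

The equilibrium case $d_\parallel=0$ provides a check. There $C_j=1/(k^2+r_j)$ and $r_L-r_T=wm$. The curly bracket then equals

$$
C_LC_T\big[ig(q^2+r_T)(k^2-p^2)-w\,\mathcal D\big],
$$

where $\mathcal D$ is the denominator in (3.5) at $\omega=-\kappa q^2$. Thus $g$ drops out of the condition $r_T=0$, as it must.

### 3.2 The transverse diffusion constant

Consider first the $g^2$ part of (3.5),

$$
g^2\int_{\mathbf k}\frac{(k^2-p^2)\,\big[h_T(\mathbf k)-h_L(\mathbf p)+q^2\big(C_L(\mathbf p)-C_T(\mathbf k)\big)\big]}{-i\omega+\gamma_T(\mathbf k)+\gamma_L(\mathbf p)-i\kappa k^2}.
$$

We expand in $p^2-k^2=q^2-2\mathbf k\cdot\mathbf q$ and replace $(\mathbf k\cdot\mathbf q)^2$ by $Xq^2/d_\perp$. The coefficient of $q^2$ is

$$
F=g^2\int_{\mathbf k}\Big\{\frac{4X}{d_\perp}\Big[\frac{h_L'}{N}+\frac{(h_T-h_L)\gamma_L'}{N^2}\Big]-\frac{h_T-h_L}{N}\Big\},\qquad N=\gamma_T+\gamma_L-i\kappa X. \tag{3.6}
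$$

The regime of interest will turn out to be $r_T,r_L,um^2=O(f\kappa)$ with $f\ll1$. We therefore evaluate (3.6) at $r_T=r_L=0$, call the result $F_0(\kappa)$, and bound the difference afterwards.

In the variables $s=h_0=X^2/\gamma_0$ and $\xi=2\gamma_0/X$, one has

$$
Xh_0'=2s(1-s),\qquad N_0=X(\xi-i\kappa).
$$

For any function $\phi(s,\xi)$,

$$
\int_{\mathbf k}\frac{\phi}{X}=\frac{2^{-\alpha-1}(4\pi)^{-d/2}}{\Gamma(d_\perp/2)\Gamma(d_\parallel/2)}\int_0^1 ds\,s^{d/2-2}(1-s)^{d_\parallel/2-1}\int d\xi\,\xi^\alpha\,\phi . \tag{3.7}
$$

The $s$ integral in $F_0$ is a beta function, and

$$
F_0(\kappa)=b\,g^2\int\frac{\xi^\alpha\,d\xi}{\xi-i\kappa},\qquad b=\frac{d_\parallel\,\Gamma(d/2)}{2^\alpha(4\pi)^{d/2}\,\Gamma(1+d_\perp/2)\,\Gamma(3+\alpha)} . \tag{3.8}
$$

For $\alpha<2$ the cutoff can be removed from the $\kappa$ derivative of the real part:

$$
\kappa\,\partial_\kappa\mathrm{Re}\,F_0=-2bg^2\kappa^2\int_0^\infty\frac{\xi^{\alpha+1}d\xi}{(\xi^2+\kappa^2)^2}=-A\,g^2\kappa^\alpha,\qquad A=b\,\frac{\pi\alpha/2}{\sin(\pi\alpha/2)}>0. \tag{3.9}
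$$

Integrating, and absorbing the constant into $r_c$, gives (1.1). For $\alpha=0$, $\kappa^\alpha/\alpha$ is replaced by $\ln(\kappa/\Lambda^2)$.

The sign has a simple origin. The function $h_0=k^2C$ is the effective temperature of a mode. In equilibrium it is constant and $F_0$ vanishes. Here it is largest for $\mathbf k_\parallel=0$, so mode coupling drains the ordering modes and increases their damping. A magnetization detunes the interacting modes by $\kappa k^2$ and weakens this drain. The detuning resembles the Leggett–Rice effect in polarized Fermi liquids [16].

We now bound the one-loop terms that were dropped. Let $\bar r=\max(r_T,r_L)$. From (3.4),

$$
0\le h_j\le s,\qquad 0\le Xh_j'\le2s,\qquad X\gamma_L'\le2|N|,\qquad |N|\ge|N_0|,
$$

$$
|h_j-h_0|\le\frac{2\bar rs}{\xi},\qquad X|h_j'-h_0'|\le\frac{8\bar rs}{\xi},\qquad \Big|\frac1N-\frac1{N_0}\Big|\le\frac{2\bar r}{\xi|N_0|}.
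$$

Inserting these in (3.6) and using (3.7), we obtain

$$
|F-F_0|\le\text{const}\cdot g^2\int d\xi\,\frac{\xi^\alpha\min(1,\bar r/\xi)}{\sqrt{\xi^2+\kappa^2}}. \tag{3.10}
$$

Up to logarithms, this is $O(f\bar r)$ for $\alpha<1$ and $O(g^2\Lambda^{2\alpha-2}\bar r)$ for $\alpha\ge1$. The bound is uniform as $r_T\to0$.

The terms of (3.5) proportional to $gw$ are imaginary at $\kappa=0$. By the same inequalities their real part is at most a constant times $gw\kappa\int d\xi\,\xi^\alpha/(\xi^2+\kappa^2)$. This is of the order just found, with $um^2$ in place of $\bar r$. The $w^2$ term and the tadpole give an $m$-independent constant plus $O(u\Lambda^{2\alpha}(\bar r+um^2))$, again up to logarithms.

All these corrections are smaller than the terms kept in (1.1) by a factor $O(f+T)$.

### 3.3 Higher orders

We estimate higher orders by power counting in three ranges of loop momenta.

*(i) $k^2\gg\kappa$.* The integrands can be expanded in $\kappa$, $r_T$ and $r_L$, and their real parts are even in $\kappa$. Momenta near the cutoff therefore shift $r_c$ and otherwise only renormalize $r-r_c$, $u$ and $g$. The relative changes are of order $u\Lambda^{2\alpha}$, $g^2\Lambda^{2\alpha-2}$ and $g^4\Lambda^{2\alpha-4}/u$, all of which are $O(T)$.

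*(ii) $k^2\sim\kappa$.* Measure $k^2$ and $k_\parallel$ in units of $\kappa$, time in units of $\kappa^{-2}$, and $\mathbf S$ in units of $m$. The precession coefficient becomes 1, the noise strength becomes $f$, and the coefficients $r_j/\kappa$ and $um^2/\kappa$ are $O(f)$. An $\ell$-loop diagram thus contributes $O(\kappa f^\ell)$ to $r_T$. The one-loop term in (1.1) is of order $\kappa f$.

*(iii) $k^2\ll\kappa$.* This is the range that causes the runaway at $m=0$. By rotation symmetry about $\mathbf m$, every intermediate state in a time-ordered diagram for $\Sigma_T$ contains an odd number of transverse lines. Its denominator therefore contains a precession frequency of order $\kappa k^2$, except on resonant surfaces, which give integrable singularities.

Each loop adds two vertices $gk^2$, two such denominators and one correlation function. It thus brings a factor

$$
\eta(k)=\frac1{m^2}\int_{|\mathbf k'_\perp|\sim k,\ k_\parallel'^2\lesssim\kappa k^2}C(\mathbf k')\ \lesssim\ f\,\Big(\frac{k^2}{\kappa}\Big)^{\min(\alpha+1,\,d/2)}\ \lesssim\ f\,\frac{k^2}\kappa , \tag{3.11}
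$$

up to a logarithm. Larger $k'_\parallel$ are cut off by the damping. This is the usual spin-wave expansion in the relative fluctuation of the magnetization. The $\ell$-loop contribution to $r_T$ is $\kappa\eta^\ell$, which is dominated by $k^2\sim\kappa$.

The damping rate survives as a denominator only where two lines carry nearly the same momentum. This occurs in the equal-time correlations, whose relative correction is $\kappa k^2\eta/k^4\lesssim f$. It also occurs in the longitudinal self-energy at very small momentum, treated next. By (3.10), the longitudinal modes affect $r_T$ only at relative order $f$.

Equation (1.1) therefore has relative error $O(f+T)$, up to logarithms. For $\alpha=0$ these logarithms include $\ln(\kappa/r_T)$, which matters only when $r_T/\kappa$ is exponentially small in $1/f$.

### 3.4 The longitudinal diffusion constant

Iterating (3.3) in the same way gives, with $\mathbf l=\mathbf k-\mathbf q$, the spin-wave loop

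$$
\Sigma_L=-\int_{\mathbf k}[ig(l^2-k^2)-wq^2]\,\frac{[ig(l^2-q^2)-wk^2]\,C_T(\mathbf l)-[ig(k^2-q^2)+wl^2]\,C_T(\mathbf k)}{-i\omega+\gamma_T(\mathbf k)+\gamma_T(\mathbf l)-i\kappa(k^2-l^2)} .
$$

The $w^2$ terms and the tadpole are handled as before. The rest contributes $q^2[F_P(r_T)+\frac13um^2I]$, where

$$
F_P(r_T)=\frac{2g^2}{d_\perp}\int_{\mathbf k}\frac{Xh_T'}{\gamma_T},\qquad I=\frac{2g^2}{d_\perp}\int_{\mathbf k}\frac{XC_T^2}{\gamma_T}>0 . \tag{3.12}
$$

The function $F_P$ is just (3.6) for the paramagnet.

The term with $I$ describes the diffusion of spin waves, whose density $C_T$ depends on $m$ through $r_T$. A gradient of $m$ changes this density by $\kappa\,\mathbf k\cdot\nabla_\perp m\,\partial_mC_T/\gamma_T$, with $\partial_mC_T=-C_T^2\,\partial_mr_T$. The spin current, $2g$ times the integral of $\mathbf k$ against this change, is $-PI\,\nabla_\perp m$, where

$$
P\equiv m\,\partial_mr_T=\tfrac13um^2-Ag^2\kappa^\alpha . \tag{3.13}
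$$

Dressing the spin-wave lines thus replaces $um^2/3$ by $P$ in this term, and

$$
\Delta\equiv r_L-r_T=\tfrac13um^2+\big[F_P(r_T)-\mathrm{Re}\,F_0(\kappa)\big]+PI . \tag{3.14}
$$

For $r_T\ll\kappa$ the square bracket is positive. It equals $Ag^2\kappa^\alpha/\alpha$ for $\alpha>0$, and $Ag^2\ln(\kappa/r_T)$ to logarithmic accuracy for $\alpha=0$.

At fixed $r_T/f\kappa>0$, the term $PI$ is negligible against the bracket at weak noise, because $I=O(g^2r_T^{\alpha-1}+T)$ up to a logarithm at $\alpha=1$. Hence $r_L>r_T$, and the transverse modes decide the stability. Equation (3.14) also shows that $\Delta>P$ whenever $P\ge0$.

There is an independent check at $D=6$. At $m=0$, $I$ is the relative one-loop correction to the noise strength, while $-\mathrm{Im}\,F_0/\kappa$ is the relative correction to the precession vertex. By (3.7), their logarithmic divergences have the ratio $-d_\parallel/6$. This agrees with the vertex and noise renormalization constants of Ref. [4].

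## 4 Discussion of the phase diagram

### 4.1 Stability of uniform states

By (3.13), $r_T$ first decreases and then increases with $m$. Its minimum lies at $m_*=\kappa_*/g$, where

$$
\kappa_*=\Big(\frac{3Ag^4}{u}\Big)^{\frac1{2-\alpha}},\qquad f_*=g^2\kappa_*^{\alpha-1}\propto T^{\frac1{2-\alpha}} . \tag{4.1}
$$

The associated temperature scale is

$$
r_1=\tfrac13um_*^2=Ag^2\kappa_*^\alpha=Af_*\kappa_* . \tag{4.2}
$$

Thus $f_*\to0$ and $\kappa_*/\Lambda^2\to0$ at weak noise, and $r_1=O(f_*\kappa_*)$. The assumptions of Sec. 3 hold self-consistently.

Let $r_*$ be the value of $r$ at which $r_T(m_*)=0$. With $\mu=|m|/m_*$ and $\theta=(r_*-r)/r_1$, Eq. (1.1) takes the universal form

$$
\frac{r_T}{r_1}=V(\mu)-\theta,\qquad V(\mu)=\frac{\mu^2-1}{2}-\frac{\mu^\alpha-1}{\alpha}\ \ge0 . \tag{4.3}
$$

For $\alpha=0$, $V=\frac12(\mu^2-1)-\ln\mu$.

A uniform state is stable for $\theta<V(\mu)$. In equilibrium, and in the two-temperature model B, the unstable region is a dome with its top at $m=0$. Here its top lies at $|m|=m_*$, and $m=0$ lies at the bottom of a notch.

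The paramagnet needs separate treatment, since $\kappa=0$ there. Its diffusion constant $r_P$ has a loop expansion in $g^2r_P^{\alpha-1}$.

For $\alpha>0$, the bound (3.10) gives $r_P\simeq r-r_c=r_1[V(0)-\theta]$, with $V(0)=1/\alpha-1/2>0$. At fixed $\theta<V(0)$ the expansion parameter is $O(f_*^\alpha+T)$, up to logarithms. The paramagnet is therefore weakly coupled and stable in this whole range. The case $\alpha=0$ is treated in Sec. 4.3.

### 4.2 Helical states and the order of the transition

Let $\mathbf M=M\mathbf n$ be a slowly varying magnetization. By $O(3)$ symmetry, a $\perp$ current linear in gradients is a combination of $\mathbf n\nabla_\perp M$, $\nabla_\perp\mathbf n$ and $\mathbf n\times\nabla_\perp\mathbf n$. Their coefficients are those of the uniform state with the local value of $M$. To leading order in $f$, the hydrodynamic equation is therefore

$$
\partial_t\mathbf M=\nabla_\parallel^2\mathbf M+\nabla_\perp\cdot\big[r_T(M)\nabla_\perp\mathbf M+\Delta(M)\,\mathbf n\nabla_\perp M\big]-\nabla_\perp^4\mathbf M-g\,\mathbf M\times\nabla_\perp^2\mathbf M . \tag{4.4}
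$$

The $M$ dependence of $r_T$ comes from modes with $k^2\sim\kappa$, which follow a slow background adiabatically.

Take a periodic box with mean magnetization $m$. Let $x_1$ run along the longest $\perp$ side, of length $2\pi/q$, with $q^2\ll r_1$. The helix

$$
\mathbf M=(M_\perp\cos\varphi,\ M_\perp\sin\varphi,\ m),\qquad\varphi=qx_1+gmq^2t,
$$

has uniform length $M=(M_\perp^2+m^2)^{1/2}$. It solves (4.4) exactly if

$$
\partial_tM_\perp=-q^2\,[\,r_T(M)+q^2\,]\,M_\perp . \tag{4.5}
$$

In a large box, stationary helices thus satisfy $V(M/m_*)=\theta$. For $0<\theta<V(0)$ there are two roots, $\mu_-<1<\mu_+$. Equation (4.5) shows that the lower one is unstable and the upper one attracting.

The onset of order depends on the conserved value $\mu_0=|m|/m_*$.

- For $\mu_0>1$, the helix grows continuously, with $M_\perp\propto[\theta-V(\mu_0)]^{1/2}$.
- For $\mu_0=1$, the amplitude equation is tricritical, with $M_\perp\propto\theta^{1/4}$.
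- For $\mu_0<1$, the instability at $\theta=V(\mu_0)$ is subcritical, and $M_\perp$ jumps to $m_*(\mu_+^2-\mu_0^2)^{1/2}$.

The case studied in Ref. [4] is $m=0$. For it, the Appendix proves that the upper helix is linearly stable against *all* perturbations of (4.4), apart from global rotations and changes of the conserved total spin. The proof requires only $0<P\le\Delta$ and $\Delta\ge6q^2$, which hold by (3.13) and (3.14). It does not depend on the size of $\Delta$, which spin waves enhance as $r_T\to0$.

We arrive at our main result. **At weak noise, for $4\le d+d_\parallel<8$ and zero total magnetization, the paramagnet and a helix of amplitude $\mu_+m_*>m_*$ are both linearly stable over a finite interval of $r$. On heating, the ordered branch ends at $r=r_*$ with the non-zero amplitude $m_*$.** The transition is discontinuous and hysteretic. This is the sense in which fluctuation-induced first-order transitions are identified in Refs. [12,13].

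For $\alpha>0$, the width of the interval and the amplitude at its lower end are

$$
r_*-r_c=\frac{2-\alpha}{2\alpha}\,r_1,\qquad \frac{M(r_c)}{M(r_*)}=\Big(\frac2\alpha\Big)^{\frac1{2-\alpha}} . \tag{4.6}
$$

The amplitude ratio is universal.

### 4.3 Three dimensions

For $d_\parallel=2$ and $d_\perp=1$, we have $\alpha=\frac12$ and $A=1/(30\pi)$. Hence

$$
r_T=r-r_c+\frac{um^2}6-\frac{g^2}{15\pi}\,|gm|^{1/2},\qquad \kappa_*=\Big(\frac{g^4}{10\pi u}\Big)^{2/3}. \tag{4.7}
$$

The ratio in (4.6) is $4^{2/3}$. In the units of (2.1), the jump scales as $T^{2/3}$ and the hysteresis width as $T^{4/3}$. The strong-coupling window of the paramagnet is narrower, of width $g^4\propto T^2$.

For $d_\parallel=1$ and $d_\perp=2$, we have $\alpha=0$ and $A=1/(32\pi)$. Hence

$$
m_*=g\sqrt{\frac3{32\pi u}},\qquad r_1=\frac{g^2}{32\pi},\qquad f_*=\sqrt{\frac{32\pi u}3}. \tag{4.8}
$$

To compare the two phases we use a common cutoff $X\le\Lambda^2$ and integrate $k_\parallel$ over the real line. Equation (3.12) gives

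$$
F_P(r_P)=\frac{g^2}{64\pi}\int_0^{\Lambda^2}\! dX\,\sqrt X\,\Big[\frac{3r_P}{(X+r_P)^{5/2}}+\frac2{(X+r_P)^{3/2}}\Big]=r_1\Big[\ln\frac{4\Lambda^2}{r_P}-1\Big].
$$

In (3.8) the upper limit becomes $2\Lambda^2/s$. The mean of $\ln s$ with weight $\sqrt{s(1-s)}$ is $\frac12-2\ln2$, so

$$
\mathrm{Re}\,F_0(\kappa)=r_1\Big[\ln\frac{8\Lambda^2}\kappa-\frac12\Big].
$$

The cutoff cancels in the difference, and $\rho=r_P/r_1$ obeys

$$
\rho+\ln\rho=\ln\frac{16\pi}{f_*}-1-\theta . \tag{4.9}
$$

For any fixed $\delta>0$ and $\theta\le(1-\delta)\ln(1/f_*)$, the expansion parameter $g^2/r_P=32\pi/\rho$ vanishes logarithmically as $T\to0$. The paramagnet is stable in this range. In the units of (2.1), the smallest jump scales as $T^{1/2}$, and the hysteresis width is at least of order $T\ln(1/T)$.

### 4.4 Relation to the RG flow

For $D<6$, the coupling $f$ reaches unity at $\kappa_G=g^{2/(1-\alpha)}$. The runaway of Ref. [4] takes place below this scale. Since $\kappa_G/\kappa_*=f_*^{1/(1-\alpha)}\to0$, the magnetization of the ordered state stops the flow while the coupling is still small.

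Our expansion does not describe the window $|m|\lesssim\kappa_G/g$ near the stability limit of the paramagnet. It does show that, at those values of $r$, $r_T$ is negative for all amplitudes $\kappa_G/g\ll M<\mu_+m_*$. A weakly ordered helix inside the window therefore cannot grow continuously into the ordered state.

The discontinuity does not require a runaway. For $6<D<8$ the Gaussian fixed point is stable. Yet (1.1), written with renormalized couplings, gives $r_T<0$ at $r=r_c$ for all small $m\ne0$.

The same holds just below $D=6$ for small $d_\parallel>0$. There $u$ is irrelevant and $f$ tends to the small fixed-point value of Ref. [4]. At the scale $k^2\sim\kappa$ one has $r_T\simeq-Af\kappa<0$ in renormalized units. This fixed point thus governs the tip of the notch, which is a limit of metastability.

Only for $D>8$ is the integral in (3.9) dominated by the cutoff. It then merely lowers $u$ by $O(g^4)$. The dimension above which precession leaves the weak-noise transition continuous is therefore $8-d_\parallel$, two higher than the dynamic critical dimension $6-d_\parallel$.

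## 5 Summary and final remarks

We have determined how the two-temperature model J orders at weak noise for $4\le d+d_\parallel<8$. Precession, combined with the broken detailed balance, lowers the transverse diffusion constant of a magnetized state by a non-analytic amount. This makes the ordering at small total magnetization discontinuous. The universal function (4.3) fixes the stability boundary, the tricritical magnetization, the jump and the hysteresis interval. The ordered state we find is a stationary helix, and the runaway flow implies no loss of a stationary state on any finite lattice.

The existence result of Sec. 2 and the stability result of the Appendix are exact statements, about the lattice model and about (4.4) respectively. Equations (1.1) and (4.4) rest on a loop expansion whose higher orders we control by power counting. We have not proved that this expansion converges.

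Several questions remain. Which of the two locally stable states prevails in an infinite system, inside the hysteresis interval, is a nucleation problem that we have not solved. For $m\neq0$ we have tested the helix only against changes of its amplitude. Strong noise and $d=2$ lie outside our expansion.

We have also treated $c_0$ as an independent parameter of the model. If the anisotropy resides in the noise alone, $c_0$ is generated by fluctuations and is itself small, and the limit taken here need not apply.

A direct numerical test of (1.1) would be to measure the damping of long transverse spin waves at fixed $r$. It should first decrease and then increase with the magnetization.

## Appendix: Linear stability of the helix

Let $\mathbf e_1=(\cos qx_1,\sin qx_1,0)$, $\mathbf e_2=(-\sin qx_1,\cos qx_1,0)$ and $\mathbf e_3=(0,0,1)$. Consider $\mathbf M=M\mathbf e_1$ with $r_T(M)=-q^2$, and set $\kappa=gM$. We assume $0<P\le\Delta$ and $\Delta\ge6q^2$. The other $\perp$ sides of the box are taken strictly shorter than $2\pi/q$. With $\mathbf q=q\hat{\mathbf x}_1$, every allowed $\mathbf k_\perp$ then equals $0$ or $\pm\mathbf q$, or has $k>q$.

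With $K=-\nabla_\perp^2$ and $a=\mathbf e_1\cdot\delta\mathbf M$, linearizing (4.4) gives

$$
\partial_t\delta\mathbf M=\nabla_\parallel^2\delta\mathbf M-K(K-q^2)\,\delta\mathbf M+\kappa\,\mathbf e_1\times(K-q^2)\,\delta\mathbf M+\nabla_\perp\cdot\big[Pa\,\nabla_\perp\mathbf e_1+\Delta\,\mathbf e_1\nabla_\perp a\big]. \tag{A.1}
$$

Insert $\delta\mathbf M=(a_1\mathbf e_1+ia_2\mathbf e_2+ia_3\mathbf e_3)\,e^{i\mathbf k\cdot\mathbf x}$. A non-zero $\mathbf k_\parallel$ only shifts all growth rates by $-k_\parallel^2$, so we set it to zero. The vector $(a_1,a_2,a_3)$ then evolves with the matrix

$$
\begin{pmatrix}-R-G&H&0\\ H+\frac12(P+\Delta)\beta&-G&-\kappa(k^2-q^2)\\ -\kappa\beta&\kappa k^2&-\nu_2\end{pmatrix}, \tag{A.2}
$$

where

$$
\beta=2qk_1,\qquad R=\Delta k^2+Pq^2,\qquad G=k^2(k^2+q^2)+\beta^2,
$$

$$
H=\beta(2k^2+q^2),\qquad \nu_2=k^2(k^2-q^2).
$$

For $k\ne0$ the characteristic polynomial is

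$$
(z+\nu_2)\big[z^2+(\nu_0+\nu_1)z+W\big]+\kappa^2\nu_2\,(z+\nu_0), \tag{A.3}
$$

with

$$
\nu_0=R+G-\frac{H\beta}{k^2},\qquad \nu_1=G+\frac{H\beta}{k^2},\qquad W=G^2-H^2+RG-\tfrac12(P+\Delta)H\beta .
$$

Let $k>q$. Then $\nu_1$ and $\nu_2$ are positive. Since $\beta^2\le4q^2k^2$,

$$
\nu_0=R+(k^2+q^2)\Big(k^2-\frac{\beta^2}{k^2}\Big)\ge(\Delta-6q^2)k^2+Pq^2>0 .
$$

Next,

$$
G\pm H=|\mathbf k_\perp\pm\mathbf q|^2\,\big(|\mathbf k_\perp\pm\mathbf q|^2-q^2\big)\ge0,
$$

because $\mathbf k_\perp\pm\mathbf q$ are allowed wavevectors. Therefore

$$
\begin{aligned}
W&\ge\Delta\Big[k^4(k^2+q^2)-\tfrac12\beta^2q^2\Big]+P\Big[k^2q^2(k^2+q^2)-\beta^2\big(k^2-\tfrac12q^2\big)\Big]\\
&\ge\nu_2\big[\Delta(k^2+2q^2)-3Pq^2\big]>0 .
\end{aligned}
$$

Write (A.3) as $z^3+c_1z^2+c_2z+c_3$. All three coefficients are positive, and

$$
c_1c_2-c_3=(\nu_0+\nu_1)(W+\nu_2c_1)+\kappa^2\nu_2(\nu_1+\nu_2)>0 .
$$

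By the Routh–Hurwitz criterion, all roots have negative real part.

For $\mathbf k_\perp=\pm\mathbf q$ one has $\nu_2=W=0$, and the roots are $0$, $0$ and $-(R+2G)$. For $\mathbf k_\perp=0$ the matrix is triangular, with eigenvalues $0$, $0$ and $-Pq^2$. These six zero eigenvalues belong to the three global spin rotations and the three components of the conserved total spin. All other modes decay, for every value of $\kappa$.
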